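\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\dSet{\mathrm{dSet}}
\newcommand\calK{\mathcal{K}}
\newcommand\calE{\mathcal{E}_\infty}
\newcommand\Psh{\mathcal{P}(\Omega)}
\newcommand\St{\widetilde{St}}
\newcommand\Fr{\mathrm{Fr}}
\newcommand\Env{\mathrm{Env}}
\newcommand\Fun{\mathrm{Fun}}
\newcommand\For{\mathsf{F}}
\newcommand\Tr{\mathsf{T}}
\DeclareMathOperator*{\colim}{colim}

\title{K-Theory of $\infty$-Operads via Layered Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Nikolaus has shown that the K-theory of dendroidal sets extends that of symmetric
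monoidal groupoids, and hence that of rings. We give a direct proof, which applies
to all symmetric monoidal categories. It rests on a simplicial $E_\infty$-space of
layered forests that is free in each degree. The same object identifies the
K-groups of a dendroidal set with the homotopy groups of its K-theory spectrum. No
equivalence of homotopy theories between dendroidal sets and $E_\infty$-spaces or
spectra is used.
\end{abstract}

\section{Introduction}

A symmetric monoidal category $C$ determines a coloured operad and thus a
dendroidal set $N_dC$. In \cite{Nik} Nikolaus attaches two invariants to any
dendroidal set $D$. The groups $K_n(D)$ are the homotopy groups of the space
underlying a fully Kan replacement of $D$. The spectrum $\calK(D)$ is the delooping
of an $E_\infty$-space $\St(D)$, the straightening of $D$. His main results
\cite[Theorems 5.5 and 6.1]{Nik} are
\[
K_n(D)\cong\pi_n\calK(D)\qquad\text{and}\qquad \calK(N_dC)\simeq\calK(C),
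\]
the second for groupoids $C$. Both are deduced from the Quillen equivalence of
Heuts between dendroidal sets and $E_\infty$-spaces \cite{Heu1,Heu2}, together with
its stable version \cite{BN14} and a universal property from \cite{GGN}.

In this paper we prove both results without these inputs, by computing $\St(D)$.
The forests with $n+1$ layers in $D$ form an $E_\infty$-space $\For_n(D)$ under
disjoint union. It is free, because a forest decomposes uniquely into trees.
Consequently the realization $\For(D)$ preserves homotopy colimits in $D$, and it
is enough to compare it with $\St$ on trees (Section \ref{sec_forest}). For
$D=N_dC$ it is the nerve of the category of tuples of objects of $C$, and the tensor
product from this category to $C$ has an adjoint. This proves the second result,
for every symmetric monoidal category (Theorem \ref{comparison}), and no model
structure on dendroidal sets is needed for it. For the first result (Theorem
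\ref{spectrum}) we also evaluate $\For$ on horns, using a convex polytope, and on
fully Kan dendroidal sets, using an extra degeneracy.

The Kan extension that defines $\St$ is taken in the homotopical sense. This is how
it is used in \cite{Nik}, and Remark \ref{strict} explains why the formula printed
there has to be read in this way.

\medskip
Several ingredients are known. The closest work is that of Pratali \cite{Pra}, who
expresses straightening over a $\Sigma$-free discrete operad through symmetric
monoidal envelopes; a categorical form of this formula is in \cite[Section
1.2]{Heu1}. She computes the value on trees directly, and gets beyond trees by a
comparison with a straightening equivalence for Lurie's $\infty$-operads. In our
setting Lemma \ref{free} takes the place of that step. Layered forests come from
\cite{Barwick,CHH}, and envelopes of dendroidal objects are constructed in
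\cite{Kern,Barata}. For an operad, $\For_\bullet$ is the two-sided bar construction
of \cite{KW}, and degreewise freeness is central there and in \cite{BS}. Boavida de
Brito and Moerdijk \cite{BdBM} use the leaves of a tree, as we do, in their
comparison of dendroidal spaces with $\Gamma$-spaces. That second route to the
theorem of Heuts relies on a dendroidal Yoneda lemma and a sharpened
Barratt--Priddy--Quillen theorem. Finally, the adjunction for tuples is used in the
same way by Johnson and Yau \cite{JY}.

\section{Preliminaries about dendroidal sets and
\texorpdfstring{$E_\infty$}{E-infinity}-spaces}\label{sec_pre}

We use the notation of \cite{Nik}. Thus $\Omega$ is the category of trees,
$\Omega(T)$ is the operad generated by $T$, $\Omega[T]$ is the representable
dendroidal set, $\eta$ is the single edge and $C_k$ is the $k$-corolla. Restriction
to the linear trees $L_n$ is denoted by $i^*$, and its left adjoint by $i_!$. A
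\emph{trivial fibration} is a map with the right lifting property for normal
monomorphisms. A monomorphism is normal whenever its target maps to a representable
\cite[Section 1]{CM11}.

Colimits of spaces, $E_\infty$-spaces and spectra are homotopy colimits. Let $\Psh$
be the $\infty$-category of presheaves of spaces on $\Omega$. It is obtained from
simplicial objects in $\dSet$ by inverting the objectwise weak equivalences. In
$\Psh$ every object is the colimit of the representables over it, and pullback
preserves colimits. The inclusion $\dSet\subset\Psh$ preserves limits, coproducts,
filtered colimits and pushouts along monomorphisms.

We model $E_\infty$-spaces by algebras over the Barratt--Eccles operad $E_\infty$,
for instance nerves of permutative categories. Equivalences are detected, and
geometric realizations are computed, on underlying spaces. The free algebra functor
$\Fr$ takes the nerve of a groupoid to the nerve of the free permutative groupoid
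on it. The delooping functor $B^\infty$ to spectra preserves colimits and satisfies
$B^\infty\Fr\simeq\Sigma^\infty_+$, and $M\to\Omega^\infty B^\infty M$ is an
equivalence if $\pi_0M$ is a group. Finite indexing sets are taken of the form
$\{1,\dots,k\}$, with subsets renumbered in order and disjoint union given by
concatenation. With their bijections they form a permutative groupoid $\Sigma$.

For an edge $c$ of $T$ let $\ell(c)$ be the set of leaves above or equal to $c$,
and let $\ell(T)$ be the set of all leaves. A family of leaves is the input of an
operation of $\Omega(T)$ with output $c$ exactly if it lists $\ell(c)$ without
repetition, and the operation is then unique. Every operation
$(c_1,\dots,c_k)\to c$ satisfies
\begin{equation}\label{leaves}
\ell(c)=\ell(c_1)\sqcup\dots\sqcup\ell(c_k).
\end{equation}
In particular $\ell(fc)=\bigsqcup_{j\in\ell(c)}\ell(fj)$ for a map $f\colon S\to T$.
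So $T\mapsto\Sigma^{\ell(T)}$ is a functor to permutative groupoids: the $l$-th
coordinate of $f_*x$ is $x_j$ if $l\in\ell(fj)$, and is empty if there is no such
leaf $j$ of $S$.

Let $\calE$ be the homotopy coherent dendroidal nerve of $E_\infty$. It is normal,
and $\calE\to *$ is a trivial fibration since the spaces $E_\infty(k)$ are
contractible Kan complexes (see \cite{CM13b}). The straightening of $D$ is defined
as a colimit over the dendrices of $D\times\calE$. Identifying its terms, which we
do in Appendix \ref{appendix}, gives
\begin{equation}\label{St}
\St(D)\simeq\colim_{\Omega[T]\to D\times\calE}N\Sigma^{\ell(T)} .
\end{equation}
By definition $\calK(D)=B^\infty\St(D)$.

\section{Layered forests in a dendroidal set}\label{sec_forest}

A chain $A=(A_0\to\dots\to A_n)$ of maps of finite sets describes a forest. Its
edges are the elements of $A_0\sqcup\dots\sqcup A_n$. Each $a\in A_j$ with $j>0$ is
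the output of a vertex whose inputs are the preimages of $a$ in $A_{j-1}$. The set
of leaves is $A_0$, and there is one component $T_a$ for each $a\in A_n$. For a
dendroidal set $D$ put $D(A)=\prod_{a\in A_n}D(T_a)$.

\begin{definition}
Let $\For_n(D)$ be the nerve of the groupoid of pairs $(A,x)$ with $x\in D(A)$. The
morphisms are the isomorphisms of chains that respect $x$. Let
$\Tr_n(D)\subset\For_n(D)$ be the part where $A_n$ is a point.

Disjoint union makes $\For_n(D)$ an $E_\infty$-space. Omitting or repeating a layer
of $A$ gives a forest whose components map to those of $A$ by morphisms of
$\Omega$. Restricting $x$ along these maps makes $\For_\bullet(D)$ a simplicial
$E_\infty$-space. We denote its realization by $\For(D)$.
\end{definition}

We extend these functors to simplicial objects $X$ in $\dSet$ by applying them in
each degree and realizing. Then
\[
\For_n(X)\simeq\coprod_{[A]}X(A)_{h\mathrm{Aut}(A)},
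\]
where $[A]$ runs through the isomorphism classes of chains, and likewise for
$\Tr_n$. So they are defined on $\Psh$.

\begin{lemma}\label{free}
There is a natural equivalence $\Fr(\Tr_n(X))\simeq\For_n(X)$. The functor $\For$
from $\Psh$ to $E_\infty$-spaces preserves colimits.
\end{lemma}
\begin{proof}
A pair $(A,x)$ is isomorphic to the disjoint union of its components. An
isomorphism of pairs consists of a bijection between the sets of components and
isomorphisms between corresponding components. This is the first claim for
dendroidal sets, and the general case follows by realization.

The functor $\Tr_n$ preserves colimits, being a coproduct of homotopy orbits of
evaluations at trees. Hence so do $\For_n\simeq\Fr\circ\Tr_n$ and
$\For=\colim_n\For_n$.
\end{proof}

Recall the \emph{envelope} $\Env(P)$ of a coloured operad $P$ in sets. Its objects
are finite families $(c_a)_{a\in A}$ of colours. A morphism to $(d_b)_{b\in B}$ is
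a map $g\colon A\to B$ together with an operation $(c_a)_{g(a)=b}\to d_b$ for each
$b$. It is a permutative category under concatenation. We call a morphism a
\emph{permutation} if $g$ is bijective and all its operations are identities.

\begin{lemma}\label{nerve}
There are equivalences of $E_\infty$-spaces
\begin{enumerate}
\item $\For(N_dP)\simeq N\Env(P)$, natural in the operad $P$,
\item $\For(\Omega[T])\simeq N\Sigma^{\ell(T)}$, natural in the tree $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) A pair $(A,x)$ for $N_dP$ is a functor $[n]\to\Env(P)$, and a morphism of pairs
is a natural transformation consisting of permutations. So we have maps of
simplicial $E_\infty$-spaces
\[
\For_\bullet(N_dP)\longrightarrow N\Fun([\bullet],\Env(P))\longleftarrow N\Env(P).
\]
The right one is an equivalence for each $n$, since the inclusion of constant
functors has an adjoint. For the left one we fix the degree $m$ of the nerve
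instead, as in \cite[Lemma 1.6.5]{Wal}. We obtain the nerve of the inclusion into
$\Fun([m],\Env(P))$ of the full subcategory of strings of permutations. Such
strings are isomorphic to constant ones, so this is an equivalence for the same
reason.

2) We have $\Omega[T]=N_d\Omega(T)$. By \eqref{leaves} the formula
\[
(c_a)_{a\in A}\longmapsto\big(\{a\in A\mid l\in\ell(c_a)\}\big)_{l\in\ell(T)}
\]
defines a strict symmetric monoidal functor $\Env(\Omega(T))\to\Sigma^{\ell(T)}$,
natural in $T$. Given $(B_l)$ in $\Sigma^{\ell(T)}$, form the family with one copy
of the leaf $l$ for each element of $B_l$. A morphism from this family to $(c_a)$
amounts to a bijection $B_l\cong\{a\mid l\in\ell(c_a)\}$ for every $l$. So our
functor has a left adjoint and is an equivalence on nerves. Now apply 1).
\end{proof}

It remains to remove the factor $\calE$ from \eqref{St}.

\begin{lemma}\label{trivial}
The functor $\For$ sends trivial fibrations $p\colon D\to D'$ to equivalences.
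\end{lemma}
\begin{proof}
In $\Psh$ the map $p$ is the colimit of its pullbacks to the representables over
$D'$. By Lemma \ref{free} we may therefore assume $D'=\Omega[T]$. Then $p$ has a
section $s$. Let $J$ be the dendroidal set whose $S$-dendrices are all functions
from the edges of $S$ to $\{0,1\}$. The two constant functions give a monomorphism
$D\sqcup D\to D\times J$, which is normal. Lifting it against $p$ extends
$(\mathrm{id},sp)$ to a map $D\times J\to D$.

A simplex $\alpha\colon[n]\to[1]$ labels the edges in $A_j$ by $\alpha(j)$. This
defines the first of the simplicial maps
\[
\For_\bullet(D)\times\Delta[1]\longrightarrow\For_\bullet(D\times J)
\longrightarrow\For_\bullet(D).
\]
Their composite is a homotopy from the identity to $\For(s)\For(p)$ on underlying
spaces. So $\For(s)$ is a homotopy inverse of $\For(p)$.
\end{proof}

\begin{proposition}\label{formula}
For every dendroidal set $D$ there is a natural equivalence of $E_\infty$-spaces
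$\St(D)\simeq\For(D)$.
\end{proposition}
\begin{proof}
Formula \eqref{St} and Lemmas \ref{nerve}, \ref{free} and \ref{trivial} give
\[
\St(D)\simeq\colim_{\Omega[T]\to D\times\calE}\For(\Omega[T])
\simeq\For(D\times\calE)\simeq\For(D).\qedhere
\]
\end{proof}

\section{The K-groups and the K-theory spectrum}\label{sec_spec}

The groups $K_n(D)$ are defined by means of the \emph{stable} model structure on
$\dSet$ \cite[Section 4]{BN14}. Its cofibrations are the normal monomorphisms. All
horn inclusions are trivial cofibrations, and the fibrant objects are the
\emph{fully Kan} dendroidal sets, in which every horn has a filler. One puts
$K_n(D)=\pi_n(i^*D_K)$ for a fibrant replacement $D_K$ of $D$.

\begin{lemma}\label{horn}
For every horn $\Lambda\subset\Omega[T]$ the map $\calK(\Lambda)\to\calK(\Omega[T])$
is an equivalence.
\end{lemma}
\begin{proof}
Let $T'$ be the face omitted from $\Lambda$. A face of codimension two lies in two
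faces of $T$, so a dendrex lies outside $\Lambda$ exactly if its image is $T$ or
$T'$.

Let $Q$ be the poset of sets $U$ of vertices of $T$ that are closed under moving
towards the root, ordered by reverse inclusion. The \emph{cut} of $U$ is the set of
leaves of the subtree with vertex set $U$; for $U=\emptyset$ it consists of the root
edge. The cuts of a chain $U_0\supseteq\dots\supseteq U_n$ are the layers of a
forest in $\Omega[T]$. This defines a simplicial map
$NQ\to\For_\bullet(\Omega[T])$.

By \cite[Sections 1 and 5]{Sta}, sending $U$ to its indicator function identifies
$NQ$ with a triangulation of the \emph{order polytope}. This is the convex polytope
of functions $t$ from the vertices of $T$ to $[0,1]$ that weakly increase towards
the root. Its facets are the following.
\begin{center}
\begin{tabular}{lll}
facet & one for & a chain is not contained in it iff\\ \hline
$t_v=t_w$ & each inner edge, joining $v$ and $w$ & the edge occurs in some cut\\
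$t_w=0$ & each top vertex $w$ & $w\in U_0$\\
$t_r=1$ & the root vertex $r$ & $U_n=\emptyset$
\end{tabular}
\end{center}
The face $T'$ arises by removing an inner edge, a top vertex or the root vertex, so
it singles out a facet. (For a corolla, the root edge belongs to the second row and
each leaf to the third.) Let $H\subset NQ$ be the union of the other facets. It is
the boundary of a convex polytope with one open facet removed, hence contractible.

We read off from the table that a chain lies in no facet exactly if its forest is a
tree with image $T$. It lies in the chosen facet and no other exactly if some
component has image $T'$. In the first two rows this component is the whole forest.
In the third row $U_n=\{r\}$, and the other components are constant at the other
inputs of $r$, which are leaves and lie in $\Lambda$. Conversely, the layers of a
layered tree with image $T$ or $T'$ inject into the edges of $T$. They are the cuts
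of a unique chain, once these leaves are added in the last case. Thus $H$ maps to
$\For_\bullet(\Lambda)$, and taking the unique component outside $\Lambda$ is an
equivalence
\[
NQ_n\setminus H_n\;\simeq\;\Tr_n(\Omega[T])\setminus\Tr_n(\Lambda).
\]

By Lemma \ref{free}, the cofibre of
$B^\infty\For_n(\Lambda)\to B^\infty\For_n(\Omega[T])$ is $\Sigma^\infty_+$ of the
right hand side. The map from $\Sigma^\infty(NQ_n/H_n)$ to this cofibre sends a
chain to the sum of its components, and those in $\Lambda$ vanish. So it is an
equivalence. After realization, Proposition \ref{formula} identifies the cofibre of
$\calK(\Lambda)\to\calK(\Omega[T])$ with $\Sigma^\infty(NQ/H)\simeq0$.
\end{proof}

The chains of one-point sets give a natural map of spaces
$\iota\colon i^*D\to\For(D)$.

\begin{lemma}\label{kan}
If $D$ is fully Kan, then $\iota$ is an equivalence and $\pi_0\For(D)$ is a group.
\end{lemma}
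\begin{proof}
Choose a simplicial resolution of $D$, that is, a Reedy fibrant simplicial object
$X$ with a degreewise stable equivalence $D\to X$. Both $i^*$ and $\For$ invert
trivial fibrations. By Ken Brown's lemma they invert the maps $D\to X_k$, which are
equivalences between fibrant objects. So it suffices to show that
$\iota\colon|i^*X|\to\For(X)$ is an equivalence.

The inclusion $\bigsqcup_{\ell(T)}\eta\to\Omega[T]$ is a trivial cofibration, by the
following argument from \cite{Nik}. Attaching the corollas of $T$ along their
inputs, from the top down, is a sequence of pushouts of horns. It produces the Segal
core of $T$, whose inclusion into $\Omega[T]$ is inner anodyne \cite[Proposition
2.4]{CM13a}. Mapping into a resolution takes trivial cofibrations to weak
equivalences \cite[Section 5.4]{Hov}. Hence restriction to the leaves is an
equivalence
\begin{equation}\label{local}
X(A)\simeq X(\eta)^{A_0}
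\end{equation}
for every chain $A$. For linear trees this shows that $X(\eta)\to|i^*X|$ is an
equivalence.

Every chain extends uniquely by a last map $A_n\to *$, and this does not change
$A_0$. By \eqref{local} the last face map $\Tr_{n+1}(X)\to\For_n(X)$ is therefore an
equivalence. These maps form a simplicial map. Its source $\Tr_{\bullet+1}(X)$ is
augmented over $\Tr_0(X)=X(\eta)$ and has an extra degeneracy, which repeats the
last layer. So the composite $X(\eta)\to|\Tr_{\bullet+1}(X)|\to\For(X)$ is an
equivalence. It is the restriction of $\iota$ to $X(\eta)$, and the first claim
follows.

In particular every element of $\pi_0\For(D)$ is the class of some $a\in D(\eta)$. A
corolla in $D$ gives a path from the sum of its inputs to its output. Filling the
horn $\emptyset\subset\Omega[C_0]$ gives $z$ with $[z]=0$, and filling a horn of
$C_2$ gives $b$ with $[a]+[b]=[z]$.
\end{proof}

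\begin{thm}\label{spectrum}
\begin{enumerate}
\item The functor $\calK$ inverts stable equivalences, and there is a natural
equivalence $i^*D_K\simeq\Omega^\infty\calK(D)$ for every dendroidal set $D$. In
particular $K_n(D)\cong\pi_n\calK(D)$.
\item For a simplicial set $Y$ we have $\calK(i_!Y)\simeq\Sigma^\infty_+Y$.
\end{enumerate}
\end{thm}
\begin{proof}
1) The small object argument gives a functorial fibrant replacement by attaching
horn fillers. It is inverted by $\calK\simeq B^\infty\For$, by Lemmas \ref{free} and
\ref{horn}. Stable equivalences between fibrant objects are inverted by Lemma
\ref{trivial} and Ken Brown's lemma. So all stable equivalences are inverted, and
Lemma \ref{kan} gives
\[
i^*D_K\simeq\For(D_K)\simeq\Omega^\infty\calK(D_K)\simeq\Omega^\infty\calK(D).
\]

2) Only linear trees map to $i_!Y$, so $\Tr_n(i_!Y)=Y_n$. By Lemma \ref{free} the map
$\iota$ induces an equivalence $\Fr(Y)\simeq\For(i_!Y)$. Now apply $B^\infty$.
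\end{proof}

\section{Comparison with the K-theory of categories and rings}

The K-theory spectrum of a small symmetric monoidal category $C$ is
$\calK(C)=B^\infty NC$, and its homotopy groups are denoted by $K_n(C)$. The
K-theory of a ring $R$ is the case of the groupoid $\mathrm{Proj}_R$ of finitely
generated projective modules.

\begin{thm}\label{comparison}
For every small symmetric monoidal category $C$ there is an equivalence of
$E_\infty$-spaces $\St(N_dC)\simeq NC$, natural in strong symmetric monoidal
functors. Hence
\[
\calK(N_dC)\simeq\calK(C)\qquad\text{and}\qquad K_n(N_dC)\cong K_n(C).
\]
\end{thm}

\begin{remark}
For groupoids this is \cite[Theorem 6.1]{Nik}. The general case is stated without
proof in \cite[Remark 6.2]{Nik}.
\end{remark}

\begin{corollary}
For a ring $R$ we have $\calK(N_d\mathrm{Proj}_R)\simeq\calK(R)$ and
$K_n(N_d\mathrm{Proj}_R)\cong K_n(R)$.
\end{corollary}

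\begin{proof}[Proof of Theorem \ref{comparison}]
Proposition \ref{formula} and Lemma \ref{nerve} give $\St(N_dC)\simeq N\Env(C)$. The
functor
\[
\Env(C)\longrightarrow C,\qquad(c_1,\dots,c_k)\longmapsto c_1\otimes\dots\otimes c_k
\]
is strong symmetric monoidal. A morphism $(c_1,\dots,c_k)\to(c)$ in $\Env(C)$ is by
definition a morphism $c_1\otimes\dots\otimes c_k\to c$ in $C$. So the functor has
the right adjoint $c\mapsto(c)$, and the map of $E_\infty$-spaces $N\Env(C)\to NC$
is an equivalence. Applying $B^\infty$ gives the equivalence of spectra. The
statement about groups follows from Theorem \ref{spectrum}.
\end{proof}

\section{Appendix: the straightening of a tree}\label{appendix}

Here we derive \eqref{St} from the definition in \cite[Section 7]{Nik}, which
follows \cite{Heu1}. An operation of the simplicial operad $W\Omega(T)$ is an
operation of $\Omega(T)$ together with a length in $\Delta[1]$ for each inner edge
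of the corresponding subtree. This operad has an algebra $A_T$, where $A_T(c)$ is
the cube of lengths on the edges strictly above $c$. Both composition and action
give length $1$ to the edges along which one grafts. A dendrex
$s\colon\Omega[T]\to\calE$ is a map of operads $s\colon W\Omega(T)\to E_\infty$. It
induces a Quillen adjunction $(s_!,s^*)$ between the categories of algebras, whose
fibrations and weak equivalences are defined colourwise \cite{BM}. Then
\[
\St(D)=\colim_{(x,s)\colon\Omega[T]\to D\times\calE}s_!A_T ,
\]
with transition maps induced by maps of algebras $A_S\to f^*A_T$ for
$f\colon S\to T$. So \eqref{St} follows from the next lemma.

\begin{lemma}\label{tree}
There is a weak equivalence $s_!A_T\to N\Sigma^{\ell(T)}$, natural in $(T,s)$.
\end{lemma}
\begin{proof}
Let $u_c\in\Sigma^{\ell(T)}$ have a point in the coordinates $l\in\ell(c)$ and the
empty set in the others. Its component in $N\Sigma^{\ell(T)}$ is a single point. By
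\eqref{leaves} the constant maps $A_T(c)\to\{u_c\}$ therefore form a map of algebras
$A_T\to s^*N\Sigma^{\ell(T)}$. We take its adjoint, which is natural because
$f_*u_c=u_{fc}$.

The algebra $A_T$ is cofibrant. Indeed, we can lift against a trivial fibration one
edge at a time, from the top down. At $c$ the lift is prescribed on the subcomplex
of $A_T(c)$ reached by non-identity operations. The prescription is consistent,
since associativity relates every decomposition of a simplex to the one along its
lowest edges of length $1$. Any extension of this partial lift to the cube will do.

The free $W\Omega(T)$-algebra with one generator at each leaf has the cube
$W\Omega(T)(\ell(c);c)$ as its value at $c$. So its map to $A_T$ is a weak
equivalence between cofibrant algebras, and $s_!$ turns it into a weak equivalence
$\Fr(\ell(T))\to s_!A_T$. The composite $\Fr(\ell(T))\to N\Sigma^{\ell(T)}$ is the
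nerve of the equivalence that sends a finite set over $\ell(T)$ to its fibres. The
claim follows by two out of three.
\end{proof}

\begin{remark}\label{strict}
In \cite{Nik} the colimit above is written as an ordinary Kan extension, and the
result is used as a left Quillen functor. For a left Quillen functor on
$\dSet/\calE$ the ordinary and the homotopy Kan extension from trees agree, by
induction over the skeleta of a normal dendroidal set. With the cubes exactly as
printed there, however, they differ at nullary vertices, because $A_{C_0}$ is the
initial algebra. For $D=\Omega[C_0]\sqcup_\eta\Omega[C_0]$ we have
$D\times\calE=D$, and the ordinary colimit is a point. The homotopy colimit deloops
to the suspension of the sphere spectrum, so $K_1(D)\cong\mathbb{Z}$ by Theorem
\ref{spectrum}. The statement $K_n(D)\cong\pi_n\calK(D)$ thus requires the homotopy
colimit.

One could instead enlarge the algebras $A_T$ so that the ordinary Kan extension
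becomes left Quillen. This leads to the same functor, since Lemma \ref{tree} holds,
with the same proof, for any functorial choice of cofibrant algebras with
contractible values.
\end{remark}

\end{document}
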